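\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\basis}{\mathcal{B}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Reliable Computation by Noisy Boolean Formulas is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study von Neumann's model of Boolean formulas in which every gate errs independently with probability $\eps$. The noise threshold of a set of gates is the supremum of the $\eps$ at which such formulas can compute all Boolean functions with error bounded away from $\frac12$. We show that no algorithm decides whether the threshold of a given gate exceeds a given rational number. The proof encodes Hilbert's tenth problem in gates that agree with majority on all but an exponentially small fraction of their inputs.
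\end{abstract}

\section{Introduction}

Von Neumann showed that every Boolean function can be computed reliably from unreliable gates, provided that the noise is low enough~\cite{vN}. Pippenger showed that, for formulas, the tolerable noise is bounded away from $\frac12$~\cite{Pip}. The problem of finding the exact threshold has since been solved for several sets of gates. The threshold is $\frac16$ for formulas of fan-in three~\cite{HW}, and an explicit rational number for every odd fan-in~\cite{ES}. It is $(3-\sqrt7)/4$ for the NAND gate~\cite{EP}, and also for the set of all gates of fan-in two~\cite{Ung}. Each of these results has a proof tailored to the gates in question. For arbitrary gates, Shutty, Wootters and Hayden showed that, when random mixtures of circuits are allowed, reliable computation is equivalent to the existence of a bias amplifier and of a noisy negation~\cite{SWH}. Their criterion does not bound the size of the amplifier, so it leaves open whether the threshold of a given set of gates can be determined.

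We show that it cannot. Given the truth table of one Boolean gate and a rational number $\eps$, it is undecidable whether formulas over this gate compute reliably at noise $\eps$, and it is undecidable whether their threshold exceeds $\eps$ (Theorem~\ref{thm-single}). In particular, no algorithm outputs thresholds as algebraic numbers, or in any other form that can be compared effectively with rationals. Most of the work goes into the same statement for finite sets of gates (Theorem~\ref{thm-basis}). Like the exact thresholds above, our results are about formulas. We make no claim about circuits with fan-out, nor about approximating the threshold.

\section{Preliminaries}

Bits take the values $-1$ and $1$. The \emph{bias} of a random bit is its expectation. We write $\|\cdot\|$ and $\dist$ for the Euclidean norm and distance.

A \emph{gate} is a function $f:\{-1,1\}^n\to\{-1,1\}$, and a \emph{basis} is a finite set of gates. We identify $f$ with its multilinear extension to $[-1,1]^n$. Thus $f(z)=\Ex f(Z)$, where $Z_1,\dots,Z_n$ are independent bits with biases $z_1,\dots,z_n$. The derivative $\partial_if$ is half the difference of the values of $f$ at $z_i=1$ and $z_i=-1$. Hence all partial derivatives of $f$, of any order, are bounded by $1$ on $[-1,1]^n$.

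\subsection{Noisy formulas}

A \emph{formula} over a basis $\basis$ is a finite tree whose internal nodes are gates of $\basis$ and whose leaves are variables or constants. A variable may label any number of leaves. At \emph{noise} $\eps\in[0,\frac12]$, the output of each gate is flipped independently with probability $\eps$. The leaves are noiseless.

Let $\theta=1-2\eps$. Once the variables are assigned, disjoint subformulas are independent. So if the inputs of a gate $f$ have biases $z_1,\dots,z_n$, its output has bias $\theta f(z)$. We call $g=\theta f$ the \emph{response} of the gate. Every bias that occurs in a formula lies in
\[ D=[-\theta,\theta]\cup\{-1,1\}. \]
For $\theta<1$, a coordinate of $z\in D^n$ is \emph{live} if it lies in $[-\theta,\theta]$, and \emph{frozen} otherwise.

\begin{definition}
A basis $\basis$ is \emph{reliable} at noise $\eps$ if there is $a>0$ such that, for every Boolean function $F$, some formula over $\basis$ outputs $F(w)$ with probability at least $\frac12+a$ on every input $w$. The \emph{threshold} $\eps^*(\basis)$ is the supremum of these $\eps$, or $0$ if there are none.
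\end{definition}

\paragraph*{Templates.}
Suppose that we substitute formulas with biases $z_1,\dots,z_n$ for the variables of a formula, using a separate copy at each leaf. The resulting bias is a polynomial in $z_1,\dots,z_n$ and $\theta$. We call a formula used in this way a \emph{template}. When $\theta$ is fixed, we identify a template with this function of $z_1,\dots,z_n$. Templates are closed under composition.

\subsection{The gain of a gate}

The \emph{gain} of a gate $f$ at $z\in[-1,1]^n$ is
\[ \Gamma_f(z)=\sum_i|\partial_if(z)|\,(1-z_i^2)=\sum_i|\Cov(f(Z),Z_i)|. \]
We bound it with the central limit theorem, in the following form. Consider sums of independent centred variables bounded by $2$. As the variance of such a sum tends to infinity, the sum divided by its standard deviation tends in law to a standard normal variable. These normalised sums are uniformly integrable, since their second moment is $1$.

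\begin{lemma}\label{lem-gain}
For every gate $f$, every $z\in[-1,1]^n$ and every set $I$ of at most $t$ inputs,
\[ \sum_{i\in I}|\partial_if(z)|\,(1-z_i^2)\le(1+o(1))\sqrt{2t/\pi}, \]
where $o(1)$ tends to $0$ as $t\to\infty$, uniformly in $f$, $z$ and $I$.
\end{lemma}

\begin{proof}
The sum equals $\Ex[f(Z)U]$, where $U=\sum_{i\in I}\pm(Z_i-z_i)$ for suitable signs. It is therefore at most $\Ex|U|$. If $\Var U\le t/2$, then $\Ex|U|\le\sqrt{t/2}<\sqrt{2t/\pi}$. Otherwise the central limit theorem gives $\Ex|U|=(1+o(1))\sqrt{2\Var U/\pi}$, and $\Var U\le t$.
\end{proof}

For odd $m$, let $S$ be the sum of $m$ bits and let $M=\sgn S$ be the majority gate. Its gain at $0$ is
\begin{equation}\label{eq-mu}
\mu=\frac{m}{2^{m-1}}\binom{m-1}{(m-1)/2}=\sqrt{\frac{2m}{\pi}}\Big(1+\frac1{4m}+O(m^{-2})\Big).
\end{equation}
The threshold found in~\cite{ES} for fan-in $m$ corresponds to $\theta=1/\mu$.

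\section{Reliability is undecidable for finite bases}

We reduce from Hilbert's tenth problem: it is undecidable whether a non-constant integer polynomial $P$ has a root in the natural numbers~\cite{Mat}. In outline, we set the noise at the level where a majority-like gate neither amplifies nor attenuates a small signal. We then perturb this gate so that a signal can be moved without loss to biases in a Cantor set, and loses strength at other biases. Points of the Cantor set encode integers. One more gate amplifies the signal slightly if it receives the code of a root of $P$.

Several ingredients come from earlier work. Bounding a signal weighted by a potential function is due to Unger~\cite{Ung}, and the passage to a variable that occurs only deep in the formula is due to Pippenger~\cite{Pip}. Alternating computation with amplification goes back to von Neumann~\cite{vN}. Hatami and Norin~\cite{HN} encoded integers by the points where an inequality is tight, in their work on graph densities. What we add is a way to make Boolean gates exactly lossless on a prescribed Cantor set.

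\subsection{Restricting to a Cantor set}

Let $C\subseteq[0,1]$ be the set of numbers $\sum_{i\ge1}c_i4^{-i}$ with digits $c_i\in\{0,3\}$. Let $C_0$ be the set of those whose digits are eventually constant. The integers are known to be definable in the real field expanded by such a set~\cite{FHM}. We need an encoding by a single strict inequality, with a quantitative margin.

\begin{lemma}\label{lem-cantor}
From $P$ one can compute a polynomial $h\in\ZZ[v_1,\dots,v_k]$ and an integer $L>0$ such that:
\begin{enumerate}
\item if $P$ has a root, then $h(v)>0$ for points $v\in C_0^k$ arbitrarily close to $0$;
\item if $P$ has no root, then $h(v)\le L\dist(v,C^k)^2$ for all $v\in[-1,1]^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ have $r$ variables and degree $e\ge1$. We use $k=4r+2$ variables, namely $t$, $u$, and $a_i,a_i'$ for $1\le i\le2r$. Let $Q$ be the vector of polynomials
\[ t-3u,\qquad a_i+u-a_i'\quad(1\le i\le 2r),\qquad
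Q_*=t^eP\Big(\frac{a_1+2a_{r+1}}t,\dots,\frac{a_r+2a_{2r}}t\Big). \]
We take $h=t^{2e}-K^2\|Q\|^2$, for an integer $K$ chosen below.

Suppose that $P$ has a root. Write its coordinates as $I_i+2I_{r+i}$, where $I_1,\dots,I_{2r}$ have base-$4$ digits in $\{0,1\}$. For large $n$ let $\omega=4^{-n}$, and put $t=3\omega$, $u=\omega$, $a_i=3\omega I_i$ and $a_i'=a_i+\omega$. All these numbers lie in $C_0$ and tend to $0$ as $n$ grows. We have $Q=0$, so $h>0$.

Suppose now that $P$ has no root. Take a point of $C^k$ with $t>0$, and let $\delta=\|Q\|$ at this point. There is $\omega=4^{-n}$, with $n\ge1$, such that $3\omega\le t\le4\omega$. If $\delta\ge\omega/2$, then $\delta\ge t^e/8$.

Assume instead that $\delta<\omega/2$. Then $u<3\omega$, and so $u\le\omega$, because $C$ does not meet $(\omega,3\omega)$. From $3u\le3\omega\le t$ we get $|t-3\omega|\le\delta$ and $|u-\omega|\le\delta$. Write $a_i=\omega(3I_i+\alpha_i)$ and $a_i'=\omega(3I_i'+\alpha_i')$, with $I_i,I_i'\in\NN$ and $\alpha_i,\alpha_i'\in[0,1]$. Then
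\[ |3(I_i-I_i')+\alpha_i+(1-\alpha_i')|\le2\delta/\omega<1. \]
This forces $I_i=I_i'$, and then $|a_i-3\omega I_i|\le2\delta$. Let $L_*$ be a Lipschitz constant of $Q_*$ on $[0,1]^k$ for the maximum norm. As $|P|\ge1$ on $\NN^r$, we obtain
\[ (3t/4)^e\le(3\omega)^e\,|P(I_1+2I_{r+1},\dots,I_r+2I_{2r})|\le(1+2L_*)\,\delta. \]

So we can compute $K$ from $P$ such that $t^e\le\frac K2\|Q\|$ on $C^k$ whenever $P$ has no root. Both sides are Lipschitz on $[-1,1]^k$. Hence on this cube $|t|^e\le\frac K2\|Q\|+L'\dist(v,C^k)$, for a computable integer $L'>0$. Squaring gives the second claim with $L=2L'^2$.
\end{proof}

\subsection{Perturbing the majority gate}

We need two facts about majority. The first says that its gain drops at least quadratically away from $0$, which leaves room for perturbations.

\begin{lemma}\label{lem-majority}
For all large odd $m$ and all $y\in[-1,1]^m$,
\[ \Psi(y):=\frac{\Gamma_M(y)}{\mu}+\frac{M(y)^2}{\mu^2}+\frac{\|y\|^2}{m^3}\le1. \]
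\end{lemma}

\begin{proof}
We first reduce to points whose coordinates in $(-1,1)$ are all equal, by an argument of Hoeffding~\cite{Hoe}. Fix $y^0$, let $\nu=\sum_jy^0_j$, and consider the slice of the cube where $\sum_jy_j=\nu$. On this slice,
\[ \Gamma_M(y)=\Cov(\sgn S,S)=\Ex|S|-\nu M(y),\qquad\|y\|^2=m+\nu^2-\Ex S^2. \]
Replace $M(y)^2$ in $\Psi$ by $2M(y^0)M(y)-M(y^0)^2$. This gives a function $\Psi'\le\Psi$ with $\Psi'(y^0)=\Psi(y^0)$. On the slice, $\Psi'$ is the expectation of a fixed function of $S$, so it agrees with a symmetric multilinear polynomial.

Among the maximisers of $\Psi'$ on the slice, take $y$ of largest norm. Suppose that $y_i\ne y_j$ both lie in $(-1,1)$. If we vary them while keeping their sum, then $\Psi'$ is affine in $y_iy_j$, and this product can both increase and decrease. So $\Psi'$ stays constant, and moving $y_i$ and $y_j$ apart contradicts the choice of $y$. Since $\Psi(y^0)\le\Psi(y)$, we may assume that $t$ coordinates equal some $\xi\in(-1,1)$ and the others are $\pm1$.

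Note that $\partial_jM$ is the probability that the bits other than the $j$th sum to $0$. If $t=m$, this gives $\Gamma_M(y)=\mu(1-\xi^2)^{(m+1)/2}$ and $|M(y)|\le\mu|\xi|$. For $\xi^2\le\frac12$ we get $\Psi\le(1-\xi^2)^2+\xi^2+\xi^2/m^2\le1$. For $\xi^2>\frac12$ we get $\Psi\le\frac14+o(1)$.

Now let $t<m$, and put $N=t+1$ and $p=(1+\xi)/2$. Either $\Gamma_M(y)=0$, or for some $0<i<N$,
\[ \Gamma_M(y)=4t\binom{t-1}{i-1}p^i(1-p)^{N-i}=\frac{4i(N-i)}N\binom Nip^i(1-p)^{N-i}. \]
Stirling's formula gives the standard bound $\binom Nip^i(1-p)^{N-i}\le\sqrt{N/(2\pi i(N-i))}$. Hence $\Gamma_M(y)\le\sqrt{2N/\pi}\le\sqrt{2m/\pi}$. If $|M(y)|\le\frac13$, then by~\eqref{eq-mu},
\[ \Psi\le1-\frac1{4m}+\frac{\pi}{18m}+O(m^{-2})<1. \]

It remains to treat $|M(y)|>\frac13$, where it suffices to show that $\Gamma_M(y)\le0.95\mu$. Let $\sigma^2=\Var S\le m$. If $\sigma^2\le m/2$, then $\Gamma_M(y)\le\sigma\le0.9\mu$. Otherwise let $\zeta=\Ex S/\sigma$, and let $\Phi$ be the normal distribution function. By the central limit theorem,
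\[ M(y)=2\Phi(\zeta)-1+o(1),\qquad\Gamma_M(y)/\sigma=\sqrt{2/\pi}\,e^{-\zeta^2/2}+o(1). \]
As $2\Phi(0.4)-1<0.32$, we have $|\zeta|>0.4$, and so $e^{-\zeta^2/2}<0.93$.
\end{proof}

The second fact is that three moments of majority can be adjusted exactly.

\begin{lemma}\label{lem-moments}
Let $m$ be a large prime. Let $A_0,A_1,A_2$ be multiples of $32m$ such that $G=2^m\mu-A_1$ satisfies $2(|A_0|+|A_2|)\le G\le2^m/m$. Then there is a gate $f$ on $m$ bits that is invariant under cyclic shifts, differs from $M$ on at most $G$ points, and satisfies
\[ \sum_{y\in\{-1,1\}^m}f(y)S(y)^i=A_i\qquad(i=0,1,2). \]
\end{lemma}

\begin{proof}
For $f=M$ the three sums are $0$, $2^m\mu$ and $0$. As $m$ is prime, every non-constant $y$ has an orbit of size $m$ under cyclic shifts. For $j\in\{\pm1,\pm3\}$ we flip the value of $M$ on $n_j$ orbits with $S=j$. The required equations become
\[ n_1-n_{-1}=\alpha_1:=\frac{A_2-9A_0}{16m},\qquad n_3-n_{-3}=\alpha_3:=\frac{A_0-A_2}{16m}, \]
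\[ (n_1+n_{-1})+3(n_3+n_{-3})=\frac G{2m}. \]
The numbers $\alpha_1$ and $\alpha_3$ are even integers. So is $G/(2m)$, since the binomial coefficient in~\eqref{eq-mu} is even. Moreover $|\alpha_1|+3|\alpha_3|\le G/(2m)$. Hence there is a solution in natural numbers with $n_3+n_{-3}=|\alpha_3|$. It flips at most $G/2$ points, and each of the four levels has more than $2^m/m$ points when $m$ is large.
\end{proof}

\subsection{From polynomials to gates}\label{sec-gates}

Fix $P$, and take $h$, $k$ and $L$ from Lemma~\ref{lem-cantor}. Let $q\ge4$ be a power of two with $q>\deg h$. Let $m$ be a large prime, and put
\[ \ell=\lfloor m/20\rfloor,\qquad\kappa=2^{-\ell},\qquad\lambda=\kappa^2=4^{-\ell},\qquad\tau=\lambda/q,\qquad\rho=1-\kappa, \]
\[ b(z)=1-\rho z^2,\qquad X=\lambda C=C\cap[0,\lambda]. \]
Choose $\theta$ such that $1/\theta$ is an integer multiple of $m\lambda$ and
\begin{equation}\label{eq-theta}
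m^2\lambda\le\mu-1/\theta\le2m^2\lambda.
\end{equation}
Our noise level is the rational number $\eps=(1-\theta)/2$. Note that $\theta=(1+o(1))\sqrt{\pi/(2m)}$.

From now on, the constants in $O(\cdot)$ depend only on $P$ and can be computed from it. We write $\tO(a)$ for a quantity of absolute value at most $2^{O(\sqrt m)}a$. We shall assume finitely many times that $m$ is large. Each such requirement is either independent of $P$ or explicit in these constants, so a suitable $m$ can be computed from $P$.

\paragraph*{Inputs.}
Each of our main gates has $m$ \emph{carrier} inputs $y_1,\dots,y_m$, listed first. They are followed by $p$ groups of $q$ \emph{data} inputs $x_{a,i}$, where $1\le a\le p$ and $i\in\ZZ/q\ZZ$. A point $x$ is \emph{diagonal} if it is constant on each group. We write $\bar x\in\mathbb R^p$ for the vector of group averages of $x$, and $d=d(x)$ for the distance from $x$ to the diagonal points.

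For a polynomial $U(x)$, let $U^\circ(v_1,\dots,v_p)$ be its restriction to the diagonal points. Conversely, let $u(v)$ be a polynomial of degree at most $q$. We define a multilinear polynomial $u^\sharp(x)$ by replacing, in every monomial, each power $v_a^n$ with
\[ \frac1q\sum_ix_{a,i+1}\cdots x_{a,i+n}. \]
Then $(u^\sharp)^\circ=u$. Also, $u^\sharp$ is invariant under cyclic shifts of each group, so at a diagonal point its gradient is constant on each group. If $|u|$ denotes the largest absolute value of a coefficient of $u$, Taylor's formula gives
\begin{equation}\label{eq-polar}
u^\sharp(x)=u(\bar x)+O(|u|\,d^2)\qquad\text{for }x\in[-1,1]^{pq}.
\end{equation}

\paragraph*{Specifications.}
A gate is specified by $p$, an affine function $T(x)$ and a polynomial $H(v)$, as follows.
\[
\begin{array}{l|c|c|c}
 & p & T(x) & H(v)\\ \hline
\text{two source gates} & 0 & 0\ \text{ or }\ \lambda & 0\\
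\text{digit gate for }c & 1 & \lambda c+\tau\sum_ix_{1,i} & 0\\
\text{test gate} & k & \tau\sum_{a,i}(-1)^ix_{a,i} & \lambda^2h(v)
\end{array}
\]
Here $c$ ranges over the $2^\ell$ numbers $\sum_{i=1}^{\ell}c_i4^{-i}$ with $c_i\in\{0,3\}$. We write $\sigma_i\tau$ for the coefficient of $x_{a,i}$ in $T$, so that $\sigma_i=\pm1$.

The function $T$ will be the output bias when the carriers are unbiased. In every case $T^\circ$ maps $X^p$ into $X$. For a digit gate, $T^\circ(\lambda v)=\lambda(c+\lambda v)$, so the gate prepends $\ell$ digits to $v$, as the letters of Rabin's two-state probabilistic automaton prepend one~\cite{Rab}. For the test gate, $T^\circ=0$.

From each specification we derive the polynomials
\begin{align*}
w(v)&=b(T^\circ(v))-\lambda\sum_ab(v_a)+H(v), & W&=w^\sharp,\\
Y(x)&=-2\rho\,TW-\sum_{a,i}\sigma_i\,b(x_{a,i})\,\partial_{x_{a,i}}W, & V&=(Y^\circ)^\sharp.
\end{align*}
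The choice of $q$ ensures that $w$ and $Y^\circ$ have degree at most $q$. The coefficients of $T$, $W-1$, $Y$ and $V$ are $O(\lambda)$. For large $m$, those of $T$, $W$ and $V$ are integer multiples of $\lambda^2$, $\lambda^5$ and $\lambda^8$ respectively.

\begin{lemma}\label{lem-gates}
For each specification one can construct a gate $f(y,x)$ whose response $g$ satisfies, for all $j$ and all $x\in[-1,1]^{pq}$,
\begin{equation}\label{eq-jet}
g(0,x)=T(x),\qquad\partial_{y_j}g(0,x)=\frac{W(x)}m,\qquad\sum_{j'}\partial_{y_j}\partial_{y_{j'}}g(0,x)=\frac{V(x)}m.
\end{equation}
Moreover, let $E=g-M(y)/\mu$. If $y\in D^m$ has at most $n$ frozen coordinates, then $E$ and its partial derivatives of order at most three are $\tO(2^n\lambda)$ at $(y,x)$.
\end{lemma}

\begin{proof}
For each $x\in\{-1,1\}^{pq}$ we define $f(\cdot,x)$ by Lemma~\ref{lem-moments}, with
\[ A_0=2^mT(x)/\theta,\qquad A_1=2^mW(x)/\theta,\qquad A_2=2^m(V(x)+mT(x))/\theta. \]
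These are multiples of $2^mm\lambda^9=2^{m-18\ell}m$, hence of $32m$. We have $|A_0|+|A_2|=O(2^mm^{3/2}\lambda)$. By~\eqref{eq-theta}, $G$ lies between $\frac12\,2^mm^2\lambda$ and $3\cdot2^mm^2\lambda$. So the lemma applies.

By cyclic invariance, the three left-hand sides in~\eqref{eq-jet} are $\theta\,\Ex f$, $\theta\,\Ex[fS]/m$ and $\theta\,\Ex[f\cdot(S^2-m)]/m$, with uniform carriers. This proves~\eqref{eq-jet} for Boolean $x$. It then holds for all $x$, as both sides are multilinear.

Finally, $E=(\theta-1/\mu)M+\theta(f-M)$, and $\theta-1/\mu=O(m\lambda)$. For each Boolean $x$, the functions $f(\cdot,x)$ and $M$ differ on $O(2^mm^2\lambda)$ points. If at most $n+3$ carriers are frozen, each such point has probability at most $2^{n+3-m}(1+\theta)^m=\tO(2^{n-m})$. This bounds $E$. It also bounds the derivatives, which are signed averages of values of $E$ with at most three more inputs frozen.
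\end{proof}

We call the source gate with $T=0$ the \emph{repeater}, and its negation the \emph{inverter}. The basis $\basis_P$ consists of the gates of Lemma~\ref{lem-gates}, the inverter, and NAND.

The next lemma is the reason for the choice of $W$ and $V$. For a response $g$, let
\[ \Delta(y,x)=b(g)-\sum_j|\partial_{y_j}g|\,b(y_j)-\sum_{a,i}|\partial_{x_{a,i}}g|\,b(x_{a,i}). \]

\begin{lemma}\label{lem-local}
Let $g$ be the response of a gate of Lemma~\ref{lem-gates}. If $\|y\|\le\kappa^{1/4}$ and $x\in[-1,1]^{pq}$, then $\partial_{y_j}g>0$, $\sigma_i\partial_{x_{a,i}}g\ge\tau/2$, and
\[ \Delta(y,x)\ge\frac{\|y\|^2}{2m^3}+\frac{\lambda d^2}{4q^3}-H(\bar x). \]
\end{lemma}

\begin{proof}
In this region all carriers are live. By Lemma~\ref{lem-gates}, we have $\partial_{y_j}g=1/m+\tO(\kappa^{1/4})$ and $\partial_{x_{a,i}}g=\partial_{x_{a,i}}E=\sigma_i\tau+\tO(\lambda\kappa^{1/4})$. This gives the first two claims. It also fixes the signs in $\Delta$, which is therefore a polynomial in the region.

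We start with $y=0$. Substituting~\eqref{eq-jet} and the definition of $W$ yields
\[ \Delta(0,x)=\rho\Big(\big((T^\circ)^2\big)^\sharp-T^2\Big)+\frac{\rho\tau}2\sum_{a,i}(x_{a,i}-x_{a,i+1})^2-H^\sharp. \]
For all three kinds of gate, $T(x)^2=T^\circ(\bar x)^2+O(\lambda^2d^2)$. By~\eqref{eq-polar}, the first term is then $O(\lambda^2d^2)$, and $H^\sharp(x)=H(\bar x)+O(\lambda^2d^2)$. The sum of squares is at least $d^2/q^2$. Hence
\begin{equation}\label{eq-value}
\Delta(0,x)\ge\frac{\lambda d^2}{3q^3}-H(\bar x).
\end{equation}

Next, by~\eqref{eq-jet} and $b'(0)=0$,
\[ \partial_{y_j}\Delta(0,x)=\frac1m\Big(-2\rho\,TW-V-\sum_{a,i}\sigma_i\,b(x_{a,i})\,\partial_{x_{a,i}}W\Big)=\frac{Y(x)-V(x)}m. \]
The polynomial $Y-V$ vanishes at diagonal points and has coefficients $O(\lambda)$. Therefore
\begin{equation}\label{eq-slope}
|y\cdot\nabla_y\Delta(0,x)|=O(\lambda d\|y\|)\le\frac{\lambda d^2}{12q^3}+O(\lambda)\|y\|^2.
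\end{equation}

Finally, let $\Delta_0(y)=1-M(y)^2/\mu^2-\Gamma_M(y)/\mu$. By Lemma~\ref{lem-majority}, $\Delta_0(y)\ge\|y\|^2/m^3$. As $\Delta_0(0)=0$, its gradient vanishes at $0$. Substitute $g=M/\mu+E$ and $b(z)=1-z^2+\kappa z^2$ in $\Delta$. Every term of $\Delta-\Delta_0$ then contains a factor $\kappa$, $E$, or a first derivative of $E$. So the second derivatives of $\Delta-\Delta_0$ in $y$ are $\tO(\kappa)$. Taylor's formula for $\Delta-\Delta_0$ gives
\[ \Delta(y,x)=\Delta_0(y)+\Delta(0,x)+y\cdot\nabla_y\Delta(0,x)+\tO(\kappa)\|y\|^2, \]
and we conclude by~\eqref{eq-value} and~\eqref{eq-slope}.
\end{proof}

\subsection{From unsolvability to loss of information}

We use the potential function
\[ s(z)=b(z)-\kappa\dist(z,X)^2\qquad(-1\le z\le1). \]
It is continuous and at most $1$. Since $0\in X$, it satisfies
\begin{equation}\label{eq-s}
1-z^2\le s(z)\le1-z^2+\kappa.
\end{equation}

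\begin{definition}
A gate with $n$ inputs and response $g$ is \emph{damping} if, for all $z\in D^n$,
\begin{equation}\label{eq-damp}
\sum_{i\text{ live}}|\partial_ig(z)|\,s(z_i)\le s(g(z)),
\end{equation}
and equality implies that $z_1=0$ and $\partial_1g(z)\ne0$.
\end{definition}

\begin{lemma}\label{lem-damping}
If $P$ has no root, then every gate of $\basis_P$ is damping.
\end{lemma}

\begin{proof}
The right-hand side of~\eqref{eq-damp} is always at least $1-\theta^2$. For NAND the left-hand side is at most $2\theta$, so the inequality is strict. Consider now a gate of Lemma~\ref{lem-gates} and a point $z=(y,x)$. There are three cases.

\begin{enumerate}
\item At least $\ell$ carriers are frozen. Then at most $m-\ell+kq\le0.96m$ inputs are live. By Lemma~\ref{lem-gain} and~\eqref{eq-s}, the left-hand side is at most $\sqrt{0.96}+o(1)$, and the inequality is strict.

\item Fewer than $\ell$ carriers are frozen, and $\|y\|>\kappa^{1/4}$. Then $E$ and its first derivatives are $\tO(2^\ell\lambda)=\tO(\kappa)$. By~\eqref{eq-s} and Lemma~\ref{lem-majority}, the left-hand side is at most
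\[ \frac{\Gamma_M(y)}\mu+\tO(\kappa)\le1-g^2-\frac{\kappa^{1/2}}{m^3}+\tO(\kappa)<1-g^2\le s(g). \]

\item We have $\|y\|\le\kappa^{1/4}$. Let $\delta=\dist(x,X^{pq})$. As $s\ge0$, adding the frozen inputs to the sum in~\eqref{eq-damp} can only increase it. By Lemma~\ref{lem-local}, the right-hand side minus the left-hand side is thus at least
\begin{equation}\label{eq-slack}
\frac{\|y\|^2}{2m^3}+\frac{\lambda d^2}{4q^3}+\frac{\kappa\tau\delta^2}2-H(\bar x)-\kappa\dist(g,X)^2.
\end{equation}
We have $\dist(\bar x,X^p)\le d+\delta$. Since $X\subseteq C$, Lemma~\ref{lem-cantor} gives $H(\bar x)\le L\lambda^2(d+\delta)^2$. Also $|g-T(x)|\le\theta\sqrt m\,\|y\|\le2\|y\|$. As $T$ is $O(\lambda)$-Lipschitz and $T^\circ$ maps $X^p$ into $X$, we get
\[ \dist(g,X)\le2\|y\|+O(\lambda)(d+\delta). \]
So the last two terms of~\eqref{eq-slack} subtract at most $8\kappa\|y\|^2+O(\lambda^2)(d^2+\delta^2)$. Since $\lambda^2=o(\kappa\tau)$, the quantity~\eqref{eq-slack} is at least $\|y\|^2/(4m^3)$. This proves~\eqref{eq-damp}. Equality forces $y=0$, and there $\partial_{y_1}g\ne0$.
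\end{enumerate}

For the inverter the argument is that of the repeater. The only quantity that depends on the sign of $g$ is $\dist(g,X)$, and it is still at most $|g|\le2\|y\|$.
\end{proof}

\begin{lemma}\label{lem-unreliable}
A basis of damping gates is not reliable at any noise $\eps'\in[\eps,\frac12]$.
\end{lemma}

\begin{proof}
We first work at noise $\eps$. Equip $[-\theta,\theta]$ with the metric
\[ d_s(z,z')=\Big|\int_z^{z'}\frac{du}{s(u)}\Big|\ge|z-z'|. \]
Let $r>0$. Suppose that $z,z'\in D^n$ have the same frozen coordinates with the same values, and that $d_s(z_i,z_i')\le r$ for all live $i$. We claim that
\begin{equation}\label{eq-contract}
d_s(g(z),g(z'))<r
\end{equation}
for the response $g$ of any damping gate. Join $z$ to $z'$ by a path $z(t)$, $0\le t\le1$, on which each live coordinate moves at constant $d_s$-speed. Then $|\dot z_i|\le r\,s(z_i)$. By~\eqref{eq-damp}, the $d_s$-speed of $g(z(t))$ is at most $r$, and it is continuous in $t$. If~\eqref{eq-contract} fails, this speed equals $r$ for all $t$, so~\eqref{eq-damp} is an equality along the path. Then $z_1(t)=0$ for all $t$, and so $\dot z_1=0$. But the first term in~\eqref{eq-damp} is positive, so the speed is less than $r$, a contradiction.

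For $j\ge1$, consider the formulas in one variable whose root is a gate, and in which every occurrence of the variable has at least $j$ gates above it. Let $r_j$ be the supremum, over these formulas, of the $d_s$-distance between the output biases for the two values of the variable. The sequence $r_j$ is finite and non-increasing. Let $r$ be its limit, and suppose that $r>0$.

For each $j\ge2$ choose such a formula with distance at least $r_j-1/j$. Each child of its root is a constant, or a formula whose two biases are at distance at most $r_{j-1}$. Pass to a subsequence on which the root gate and its constant children are fixed, and the two vectors of input biases converge. Their limits contradict~\eqref{eq-contract}. Hence $r_j\to0$.

Now let $\eps'\ge\eps$ and $\theta'=1-2\eps'$. A gate at noise $\eps'$ behaves like the same gate at noise $\eps$ with probability $\theta'/\theta$, and like a uniformly random constant otherwise. Condition on these choices at all gates. We see that at noise $\eps'$ the two biases of a formula as above still differ by at most $r_j$.

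Let $n\ge2$ bound the fan-in. In any formula, at most $n^j$ leaves have fewer than $j$ gates above them. So in a formula for the parity of $n^j+1$ variables, some variable occurs only below at least $j$ gates. Fix the other variables. If the formula is always correct with probability at least $\frac12+a$, its two biases differ by at least $4a$. Thus $4a\le r_j$, which cannot hold for all $j$.
\end{proof}

\subsection{From roots to reliable formulas}

We now turn a root of $P$ into an amplifier, and the amplifier into reliable formulas. Here $m$ is fixed, and asymptotic notation may depend on it.

\begin{lemma}\label{lem-amplifier}
If $P$ has a root, then at noise $\eps$ there is a template $\varphi$ over $\basis_P$ with $\varphi(0)=0$ and $\varphi'(0)>1$.
\end{lemma}

\begin{proof}
In the gates added below, all carriers receive the argument of the template. We first show that for each $v\in\lambda C_0$ there is a template $\varphi_v$ with
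\[ \varphi_v(0)=v,\qquad\varphi_v'(0)=b(v). \]
For $v\in\{0,\lambda\}$ a source gate does this, by~\eqref{eq-jet}. Given $\varphi_v$, feed it to all data inputs of a digit gate. The new template has value $T^\circ(v)$ at $0$, and derivative $w(v)+\lambda b(v)=b(T^\circ(v))$. Every point of $\lambda C_0$ is reached from $0$ or $\lambda$ by finitely many such steps.

The inverter has value $0$ and derivative $-1$ at $0$. Applying it before $\varphi_v$ gives a template with value $v$ and derivative $-b(v)$.

By Lemma~\ref{lem-cantor}, there is $v\in(\lambda C_0)^k$ with $h(v)>0$. Feed to the input $x_{a,i}$ of the test gate a template with value $v_a$ and derivative $\sigma_ib(v_a)$. The resulting template $\varphi$ satisfies $\varphi(0)=T^\circ(v)=0$ and
\[ \varphi'(0)=w(v)+\lambda\sum_ab(v_a)=1+\lambda^2h(v)>1.\qedhere \]
\end{proof}

\begin{lemma}\label{lem-reliable}
If $P$ has a root, then $\basis_P$ is reliable at every noise level in a neighbourhood of $\eps$.
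\end{lemma}

\begin{proof}
We work at noise $\eps$ until the last paragraph. Let $\psi$ be the template that feeds its argument to all inputs of the repeater. By~\eqref{eq-jet}, $\psi(z)=z-\eta z^3+O(z^4)$ for some $\eta$. For small $z$, Lemma~\ref{lem-local} gives
\[ 3\eta z^2+O(z^3)=b(\psi(z))-\psi'(z)b(z)\ge z^2/(2m^2), \]
so $\eta>0$. Near $0$, the map $\psi$ preserves signs and satisfies $\psi(z)^{-2}=z^{-2}+2\eta+O(z)$. Hence for small $\beta>0$ its iterates satisfy
\begin{equation}\label{eq-normal}
\psi^n(z)=\gamma_n(\sgn z+o(1)),\qquad\gamma_n=(2\eta n)^{-1/2},
\end{equation}
as $n\to\infty$, uniformly on compact subsets of $\{0<|z|\le3\beta\}$.

Take $\varphi$ from Lemma~\ref{lem-amplifier}, and let $\Lambda=\varphi'(0)$. There is $K$ with $|\varphi(z)/(\Lambda z)-1|\le K|z|$ for $0<|z|\le1$. Decrease $\beta$ so that $2K\beta/(\Lambda-1)\le\frac12$. Then
\begin{equation}\label{eq-linear}
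\tfrac12\le\varphi^j(z)/(\Lambda^jz)\le2\qquad\text{whenever }0<\Lambda^j|z|\le\beta.
\end{equation}
Indeed, by induction on $j$ this ratio is a product $\prod_{i<j}(1+e_i)$ with $|e_i|\le2K\Lambda^i|z|$, and $\sum_{i<j}|e_i|\le\frac12$.

Let $J=\{z:\beta/(9\Lambda)\le|z|\le3\beta\}$. We claim that every compact set $A\subseteq[-1,1]\setminus\{0\}$ has a \emph{restorer}, that is, a template that maps $A$ into the interior of $J$ and preserves signs on $A$. A NAND gate with a suitable constant input multiplies the bias by $-\theta$. Applying it an even number of times moves $A$ into $\{0<|z|\le3\beta\}$. Next apply $\psi^n$, with $n$ so large that all absolute values lie in $[\gamma_n/2,2\gamma_n]$ and $2\gamma_n\le\beta$. Finally apply $\varphi^j$, where $\beta/\Lambda<2\gamma_n\Lambda^j\le\beta$. By~\eqref{eq-linear}, the absolute values now lie in $[\beta/(8\Lambda),2\beta]$. This proves the claim.

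Split the inputs of the inverter into three sets of sizes $m_1,m_2,m_3<m/2$, and feed $\psi^n(z_i)$ to the $i$th set. By~\eqref{eq-jet} and~\eqref{eq-normal}, the output bias on $J^3$ is
\[ -\gamma_n\Big(\sum_{i=1}^3\frac{m_i}m\sgn z_i+o(1)\Big). \]
For large $n$ it is non-zero, and its sign is the negated majority of the signs of $z_1,z_2,z_3$. Compose it with a restorer for its compact image. We get a template that maps $J^3$ into the interior of $J$ and computes negated majority on signs.

This template and a restorer for $\{-1,1\}$ are two fixed formulas, and each maps a compact set into the interior of $J$. By continuity in $\theta$, they keep their properties at all noise levels near $\eps$. Now write any Boolean function as a formula of negated majorities, variables and constants. Put the restorer above each leaf, and replace each gate by the template. The output bias has the correct sign and absolute value at least $\beta/(9\Lambda)$.
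\end{proof}

\begin{theorem}\label{thm-basis}
Given a basis $\basis$ and a rational $\eps\in(0,\frac12)$, it is undecidable whether $\basis$ is reliable at noise $\eps$, and it is undecidable whether $\eps^*(\basis)>\eps$.
\end{theorem}

\begin{proof}
From $P$ we compute $\basis_P$ and $\eps$ as in Section~\ref{sec-gates}. If $P$ has a root, both properties hold by Lemma~\ref{lem-reliable}. Otherwise both fail, by Lemmas~\ref{lem-damping} and~\ref{lem-unreliable}.
\end{proof}

Other questions about noisy gates are known to be undecidable, such as reaching a given fidelity with a set of quantum channels~\cite{WCP}. That result, like the undecidability of emptiness for probabilistic automata~\cite{Paz}, stores a computation in products of matrices acting on many states. In a Boolean formula the law of a wire is a single real number, and we use the branching of the formula in place of a large state space.

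\section{Formulas over a single gate}

We finish by merging $\basis_P$ into one gate, with extra inputs that select the gate to be applied. A formula may feed noisy wires to these inputs, and we must make sure that it gains nothing by doing so. A parity check is enough.

\begin{theorem}\label{thm-single}
Given the truth table of a gate $f$ and a rational $\eps\in(0,\frac12)$, it is undecidable whether $\{f\}$ is reliable at noise $\eps$, and it is undecidable whether $\eps^*(\{f\})>\eps$.
\end{theorem}

\begin{proof}
Take $\basis_P$ and $\eps$ from Section~\ref{sec-gates}. By appending unused inputs, regard each gate of $\basis_P$ as a function of $m+kq$ bits $(y,x)$. There are $2^\ell+5\le2^{\ell+1}$ gates. So we can assign a gate $f_c\in\basis_P$ to each $c\in\{-1,1\}^{\ell+2}$ with $\prod_ic_i=1$, in such a way that every gate is used. Define
\[ f(y,x,c)=\begin{cases}f_c(y,x)&\text{if }\prod_ic_i=1,\\ 1&\text{otherwise.}\end{cases} \]
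We call the last $\ell+2$ inputs the \emph{selectors}.

If $P$ has a root, then setting the selectors to constants simulates $\basis_P$. By Lemma~\ref{lem-reliable}, $\{f\}$ is reliable in a neighbourhood of $\eps$.

If $P$ has no root, then by Lemma~\ref{lem-unreliable} it suffices to show that $f$ is damping. Suppose first that all selectors are frozen. Then $f$ acts as a gate of $\basis_P$, and Lemma~\ref{lem-damping} applies, or it acts as a constant, and the left-hand side of~\eqref{eq-damp} is $0$.

Suppose now that some selector is live. Then $\prod_ic_i=1$ has probability at most $(1+\theta)/2$. By Lemma~\ref{lem-gain} applied to each $f_c$, and by~\eqref{eq-s}, the inputs $(y,x)$ contribute at most
\[ \frac{1+\theta}2\,\theta\,(1+o(1))\sqrt{2(m+kq)/\pi}+o(1)=\frac12+o(1) \]
to the left-hand side of~\eqref{eq-damp}, as $m\to\infty$. By Lemma~\ref{lem-gain} applied to $f$, the selectors contribute at most
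\[ \theta\,(1+o(1))\sqrt{2(\ell+2)/\pi}+o(1)=\frac1{\sqrt{20}}+o(1). \]
For large $m$ the total is below $\frac34<1-\theta^2$, so~\eqref{eq-damp} is strict. Hence $f$ is damping.
\end{proof}

\end{document}
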